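\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pur}{\mathcal{P}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Minimal cat states for Young tableaux, entanglement\\ and gauge/gravity correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many coherent states of multi gravitons must be superposed to produce a Young tableau state in the half BPS sector. Let $D(\lambda)$ be the number of Young diagrams contained in $\lambda$. We prove that for every $\lambda$ and every fidelity $0<F<1$, the minimal number lies between $F^{4}D(\lambda)^{c}$ and $D(\lambda)$, where $c>0$ is an absolute constant. The lower bound allows arbitrary coherent states and arbitrary coefficients. For the $k\times n$ rectangle, which is dual to a geometry with one ring, the minimal number at high fidelity is exactly $\binom{n+k}{k}$. It is attained by a Schr\"odinger cat state with cyclic symmetry, whose fidelity we find in closed form. The lower bounds come from the entanglement that a Young tableau state generates at a beam splitter. As a consequence, a bubbling geometry of fixed shape and large energy $E$ requires $e^{\Theta(\sqrt E)}$ coherent states, at any fixed fidelity.
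\end{abstract}

\section{Introduction}

In the gauge/gravity correspondence \cite{Maldacena}, spacetimes of different topology can be states of one Hilbert space. The half BPS sector gives an explicit example. Its states are those of free fermions \cite{CJR,Berenstein}, and the fermion droplets determine the bubbling geometries \cite{LLM}. Coherent states of multi gravitons deform the edge of the vacuum droplet and keep its topology. Young tableau states with long edges describe concentric rings.

Berenstein and Miller \cite{BM} showed that superposing states of the first kind can give states of the second kind. Lin and Zeng \cite{LinZeng} wrote a general Young tableau state as an integral of coherent states. They also bounded the overlap of coherent states with a rectangular tableau by a quantity exponentially small in its edge length. Lin and Zhu \cite{LinZhu} found finite superpositions, the $N$-state Schr\"odinger cats, which converge to the one-row tableau states as $N\to\infty$.

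Here we ask how many coherent states are needed for a tableau of any shape. An overlap bound does not answer this question. It constrains the sum of the moduli of the coefficients, and a few nearly parallel coherent states can enter with huge coefficients that almost cancel.

In quantum optics this number is the approximate coherent state rank \cite{MA}. Cottier and Chabaud \cite{CC} proved that a finite superposition of Fock states whose highest total particle number is $n$ needs at least $n+1$ coherent states as the fidelity tends to one. For a tableau $\lambda$ with $|\lambda|$ boxes this gives $|\lambda|+1$. Reardon-Smith \cite{RS} found the exact number for product Fock states, together with bounds at finite fidelity. Wei, Wu, Liu and Liu \cite{WWLL} proved exponential bounds at fixed error for tensor powers of a non-Gaussian state, even when all Gaussian states are allowed as terms. These exponential bounds use the product structure of the target, while Young tableau states are entangled between the modes.

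Let $r_F(\lambda)$ be the minimal number of coherent states needed to reach fidelity $F$, and let $D(\lambda)$ be the number of diagrams $\mu\subseteq\lambda$, including the empty one. Our main result, Theorem \ref{main}, is
\begin{equation}
F^{4}\,D(\lambda)^{c}\ \le\ r_F(\lambda)\ \le\ D(\lambda),
\end{equation}
with one constant $c>0$ for all shapes and all $0<F<1$. For rectangles the upper bound is exact at high fidelity. For the $n\times n$ square, for example, the answer is $\binom{2n}{n}$, where the bound of \cite{CC} is $n^2+1$.

The paper is arranged as follows. Section \ref{s2} recalls the two classes of states. In Section \ref{s3} we construct cat states for every tableau. In Section \ref{s4} we relate $r_F$ to the purity after a beam splitter, and solve the rectangular case. In Section \ref{s5} we estimate this purity for all shapes and prove the main theorem. Section \ref{s6} discusses the results.

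\section{Coherent states and Young tableau states}\label{s2}

\subsection{Multi mode coherent states}

As in \cite{BM,LinZeng,LinZhu}, we take the rank of the gauge group to infinity first. The Hilbert space $\mathcal H$ is then the Fock space of oscillators $[a_j,a_{j'}^\dagger]=j\delta_{jj'}$, $j\ge1$. The energy is $\hat E=\sum_j a_j^\dagger a_j$ and the graviton number is $\hat N=\sum_j a_j^\dagger a_j/j$. A coherent state is any vector
\begin{equation}\label{coh}
\exp\Big(\sum_j\frac{\Lambda_j}{j}a_j^\dagger\Big)\ket0,\qquad \sum_j\frac{|\Lambda_j|^2}{j}<\infty .
\end{equation}
We identify $a_j^\dagger$ with the $j$-th power sum. The Young tableau state $\ket\lambda$ is then the Schur function $s_\lambda$, and these states form an orthonormal basis \cite{Macdonald}. For $0<F<1$, we define $r_F(\lambda)$ as the least $r$ for which some unit vector $\Phi$ in the span of $r$ states (\ref{coh}) has $|\langle\lambda|\Phi\rangle|\ge F$.

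When $\Lambda_j=x_1^j+\dots+x_k^j$ with $|x_i|<1$, we write (\ref{coh}) as $\ket{Coh(x_1,\dots,x_k)}$. With $V(x)=\prod_{i<j}(x_i-x_j)$, the Cauchy identity reads
\begin{equation}\label{cauchy}
V(x)\ket{Coh(x_1,\dots,x_k)}=\sum_{\nu}\det\big(x_i^{\nu_j+k-j}\big)_{i,j=1}^k\ \ket\nu ,
\end{equation}
where $\nu$ has at most $k$ rows. This is a holomorphic $\mathcal H$-valued function on the unit polydisc.

\subsection{Young tableaux and fermions}

We use the boson-fermion correspondence \cite{MJD}. The fermion level $m\in\mathbb Z$ is the function $z^m$ in $L^2$ of the unit circle, with normalized measure. The operator $\psi^\dagger(v)$ creates a fermion with wave function $v$, and
\begin{equation}\label{bf}
[a_j^\dagger,\psi^\dagger(v)]=\psi^\dagger(z^jv),\qquad [a_j,\psi^\dagger(v)]=\psi^\dagger(z^{-j}v).
\end{equation}
In $\ket\lambda$ the filled levels are $\lambda_i-i$, $i\ge1$. We write $\Pi_+$ and $\Pi_-$ for the projectors on the levels $m\geq0$ and $m<0$.

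Let $d=d(\lambda)$ be the number of boxes on the diagonal of $\lambda$, and let $\lambda'$ be the transpose. Relative to the vacuum, $\ket\lambda$ has $d$ particles at the levels $\lambda_i-i\ge0$ and $d$ holes at the levels $i-1-\lambda_i'<0$, where $i\le d$. We denote this set of $2d$ levels by $I_\lambda$.

\section{Cat states for general Young tableaux}\label{s3}

In this section $\lambda$ has $k$ rows, and $\ell_i=\lambda_i+k-i$.

\subsection{Cat states with cyclic symmetry}

Take an integer $N\ge\lambda_1+k$, and let $\omega=e^{2\pi i/N}$ and $0<|\Lambda|<1$. Define $\Phi_{N,\lambda}(\Lambda)$ by normalizing the vector
\begin{equation}\label{cat}
\sum_{0\le m_1<\dots<m_k<N}\det\big(\omega^{-m_i\ell_j}\big)\,V(\omega^{m_1},\dots,\omega^{m_k})\,
\ket{Coh(\Lambda\omega^{m_1},\dots,\Lambda\omega^{m_k})}.
\end{equation}
Each of the $\binom Nk$ terms has $k$ bumps on the edge of the droplet, at vertices of a regular $N$-gon. For $k=1$ this is the cat state of \cite{LinZhu}. The same sums over roots of unity occur in the Vafa--Intriligator formula for Grassmannians \cite{Bertram,Rietsch}.

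\begin{prop}\label{pcat}
The fidelity of this cat state with $\ket\lambda$ is
\begin{equation}
|\langle\lambda|\Phi_{N,\lambda}(\Lambda)\rangle|=(1-|\Lambda|^{2N})^{k/2}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{cauchy}) and the Cauchy--Binet formula, the coefficient of $\ket\nu$ in (\ref{cat}) is $N^k\Lambda^{|\nu|}\det A$. Here $A_{ij}=1$ if $\nu_j+k-j\equiv\ell_i \pmod N$, and $A_{ij}=0$ otherwise. The $\ell_i$ are distinct and lie in $[0,N)$. So $\det A$ is $\pm1$ when $\{\nu_j+k-j\}=\{\ell_i+Nq_i\}$ for integers $q_i\ge0$, and vanishes otherwise. Each $(q_1,\dots,q_k)$ gives a different $\nu$, with $|\nu|=|\lambda|+N\sum q_i$. The squared norm of (\ref{cat}) is therefore $N^{2k}|\Lambda|^{2|\lambda|}(1-|\Lambda|^{2N})^{-k}$, while the coefficient of $\ket\lambda$ is $N^k\Lambda^{|\lambda|}$.
\end{proof}

The fidelity tends to one as $N\to\infty$, and also as $\Lambda\to0$ at fixed $N$.

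\subsection{Cat states labelled by subdiagrams}

If $\lambda$ is not a rectangle, we can use fewer terms by giving up the symmetry.

\begin{prop}\label{pupper}
For all $\lambda$ and all $F<1$, we have $r_F(\lambda)\le D(\lambda)$.
\end{prop}

\begin{proof}
Call the function (\ref{cauchy}) $G(x)$. Its Taylor coefficient at $\prod_i x_i^{\ell_i}$ is $\ket\lambda$. Finite differences converge to derivatives, so in norm
\begin{equation}
\ket\lambda=\lim_{t\to0}\ t^{-\sum_i\ell_i}\sum_{0\le m_i\le\ell_i}\ \prod_{i=1}^k\frac{(-1)^{\ell_i-m_i}}{m_i!\,(\ell_i-m_i)!}\ G(tm_1,\dots,tm_k).
\end{equation}
A term vanishes unless the $m_i$ are distinct, and its coherent state depends only on the set $\{m_i\}$. At most $i-1$ elements of this set exceed $\ell_i$. Its $i$-th largest element is thus $\mu_i+k-i$, for a diagram $\mu\subseteq\lambda$. Hence at most $D(\lambda)$ coherent states occur for each $t$.
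\end{proof}

\section{Entanglement from a beam splitter}\label{s4}

\subsection{Fidelity and purity}

A balanced beam splitter with vacuum in its second port is the isometry $\mathcal U:\mathcal H\to\mathcal H\otimes\mathcal H$ that replaces $a_j^\dagger$ by $(a_j^\dagger\otimes1+1\otimes a_j^\dagger)/\sqrt2$. In terms of skew Schur functions,
\begin{equation}\label{split}
\mathcal U\ket\lambda=\sum_{\mu\subseteq\lambda}T\ket\mu\otimes T\ket{\lambda/\mu},\qquad T=2^{-\hat N/2}.
\end{equation}
Let $\rho_\lambda$ be the reduced density matrix of (\ref{split}), with eigenvalues $\varrho_1\ge\varrho_2\ge\cdots$. Its purity is $\Pur(\lambda)=\mathrm{tr}\,\rho_\lambda^2$.

The map $\mathcal U$ sends coherent states to product states. A superposition $\Phi$ of $r$ of them therefore goes to a state of Schmidt rank at most $r$, as observed by Vogel and Sperling \cite{VS}. For $\|\Phi\|=1$, the Eckart--Young theorem and the Cauchy--Schwarz inequality give
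\begin{equation}\label{schmidt}
|\langle\lambda|\Phi\rangle|^2\le\varrho_1+\dots+\varrho_r\le\sqrt{r\,\Pur(\lambda)} .
\end{equation}
R\'enyi entropies are used in the same way in \cite{WWLL}, where they are additive over tensor factors. In our case the main task is to estimate $\Pur(\lambda)$.

\subsection{Rectangular Young tableaux}

The unitary $a_j\to(-1)^{j-1}a_j$ transposes all tableaux and preserves the set of coherent states. So it is enough to treat $k$ rows of length $n\ge k$.

\begin{prop}\label{prect}
Let $\lambda=(n^k)$ with $n\ge k\geq 1$. Then
\begin{equation}\label{exact}
r_F(\lambda)=\binom{n+k}{k}\qquad\text{for }\ 1-2^{-nk}<F^2<1 .
\end{equation}
For every $F$ we have $r_F(\lambda)\ge F^2\,2^k/(k+1)^2$. If $k=1$, we also have $r_F(\lambda)\ge F^4(n+2)/32$.
\end{prop}

\begin{proof}
Here $D(\lambda)=\binom{n+k}k$, and $\ket{\lambda/\mu}=\ket{\mu^c}$ with $\mu^c_i=n-\mu_{k+1-i}$. The operator $T$ preserves energy, and $T\ge2^{-m/2}$ at energy $m$. So (\ref{split}) is an orthogonal sum of blocks with energies $(m,nk-m)$. Each block is obtained from $\sum_{|\mu|=m}\ket\mu\ket{\mu^c}$ by operators bounded below by $2^{-m/2}$ and $2^{-(nk-m)/2}$. Hence $\rho_\lambda$ has exactly $D(\lambda)$ nonzero eigenvalues, each at least $2^{-nk}$. By (\ref{schmidt}), fewer than $D(\lambda)$ terms give $F^2\le1-2^{-nk}$. Proposition \ref{pcat} with $N=n+k$ and small $\Lambda$ then proves (\ref{exact}).

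Each $a_j^\dagger$ moves one fermion, so a state of $m$ gravitons contains only tableaux with $d\le m$. The span of the tableaux with $d\ge\delta$ thus lies in the subspace $\hat N\ge\delta$, where $T\le2^{-\delta/2}$. If $d(\mu)=\delta<k$, then $\mu^c_{k-\delta}=n-\mu_{\delta+1}\ge k-\delta$, so $d(\mu^c)\ge k-\delta$. Grouping (\ref{split}) by the $k+1$ values of $d(\mu)$ gives $\sqrt{\varrho_1}\le(k+1)2^{-k/2}$. This is the second claim.

For $k=1$ the eigenvalues are $\alpha_j\alpha_{n-j}$, $0\le j\le n$, where $\alpha_j=\|T\ket{(j)}\|^2$. From $\|T\ket{Coh(x)}\|^2=(1-|x|^2)^{-1/2}$ we get $\alpha_j=4^{-j}\binom{2j}j\le(j+1)^{-1/2}$. Any $r$ eigenvalues sum to at most $2(n/2+1)^{-1/2}\sum_{j<r}(j+1)^{-1/2}\le4\sqrt{2r/(n+2)}$. This is the last claim.
\end{proof}

Thus the symmetric cat state with $N=n+k$ is optimal for a ring. For one row, the exact value $n+1$ also follows from \cite{CC,LinZhu}. The last claim shows that it stays optimal up to a constant factor at any fixed fidelity.

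\subsection{Purity and bounded noise}

Take two copies of $\ket\lambda$, with difference modes $b_j=(a_j\otimes1-1\otimes a_j)/\sqrt2$. We use the known two-copy description of purity \cite{Griffet,Lupu}:
\begin{equation}\label{dark}
\Pur(\lambda)=\text{probability that all the modes $b_j$ are empty in }\ket\lambda\ket\lambda .
\end{equation}
To see this, let $b_j'$ be the difference modes of the two vacuum ports. The purity is the expectation of the swap of the two retained outputs. This swap reverses the sign of $b_j+b_j'$ and fixes all orthogonal modes, so it exchanges $b_j$ with $-b'_j$. Its expectation in the vacuum of the $b_j'$ is the vacuum projector of the $b_j$.

For a polynomial $f(z)=\sum_{j\ge1}f_jz^j$, define
\begin{equation}
X_f=\sum_jf_ja_j^\dagger,\qquad \|f\|_*^2=[X_f^\dagger,X_f]=\sum_j j|f_j|^2,\qquad
\chi(f)=\langle\lambda|e^{X_f}e^{-X_f^\dagger}\ket\lambda .
\end{equation}
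Note that $\chi(-f)=\overline{\chi(f)}$. We will bound (\ref{dark}) by an average of $|\chi(f)|^2$ over a random $f$. It is important that the noise is bounded, so we do not take it to be Gaussian. Let
\begin{equation}\label{xi}
\xi=e^{i\theta}-e^{i\theta'},\qquad (\theta,\theta')\ \text{having the law}\quad
\mathrm{Re}\exp\big(e^{i(\theta-\theta')}\big)\,\frac{d\theta\, d\theta'}{4\pi^2}.
\end{equation}
The density lies between $e^{-1}\cos1$ and $e$, and integrates to one. The law of $\xi$ is rotation invariant, with $|\xi|\le2$ and $\E|\xi|^2=1$. Below, $\xi_l$ are independent copies of $\xi$.

\begin{prop}\label{pnoise}
Let $U_l$ be finitely many polynomials without constant term, such that $2\|\sum_ly_lU_l\|_*^2\le\sum_l|y_l|^2$ for all complex $y_l$. Then $f=\sum_l\xi_lU_l$ satisfies
\begin{equation}
\Pur(\lambda)\le\E|\chi(f)|^2 .
\end{equation}
\end{prop}

\begin{proof}
For one oscillator with $[B,B^\dagger]=1$, let $\mathcal D(y)=e^{yB^\dagger}e^{-\bar yB}$. The operator $\Omega=\int\frac{d\theta}{2\pi}\mathcal D(e^{i\theta})$ is bounded and self-adjoint, and it fixes $\ket0$. Hence $\Omega^\dagger\Omega\ge\ket0\langle0|$. We have $\mathcal D(y')^\dagger\mathcal D(y)=e^{\bar y'y}\mathcal D(y-y')$. The substitution $(y,y')\to(-y',-y)$ keeps $y-y'$ and conjugates the prefactor. In the integral for $\Omega^\dagger\Omega$ we may therefore replace the prefactor by its real part, which gives
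\begin{equation}\label{onemode}
\E\,\mathcal D(\xi)=\Omega^\dagger\Omega\ge\ket0\langle0| .
\end{equation}

The operators $X_{U_l}\otimes1-1\otimes X_{U_l}$ are combinations of the $b_j^\dagger$. By hypothesis their Gram matrix $\Gamma$ is at most $1$. Add to them creation operators of auxiliary modes with Gram matrix $1-\Gamma$. This gives independent normalized oscillators $B_l^\dagger$. The product of the left sides of (\ref{onemode}) for these oscillators dominates their vacuum projector. It hence dominates the vacuum projector of all the $b_j$ and all the auxiliary modes. Its expectation in $\ket\lambda\ket\lambda\ket0_{\rm aux}$ is $\E\,\chi(f)\chi(-f)$, since the auxiliary factors are normal ordered. Now use (\ref{dark}).
\end{proof}

We also need concentration of measure. The uniform measure on the two-torus satisfies a logarithmic Sobolev inequality. This property survives multiplication by a density bounded above and below, passes to product measures with the same constant, and implies Gaussian concentration \cite[Ch.~5]{Ledoux}. So there is an absolute constant $C_0$ with the following property. If a real function $Y$ on the polydisc $|y_l|\le2$ is $L$-Lipschitz for the Euclidean norm $|y|$, then $Y=Y(\xi_1,\xi_2,\dots)$ obeys
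\begin{equation}\label{conc}
\E\, e^{t(Y-\E Y)}\le e^{C_0t^2L^2},\qquad t\in\mathbb R .
\end{equation}
Expanding at $t=0$, and averaging over a Gaussian $t$, give respectively
\begin{equation}\label{conc2}
\mathrm{Var}\,Y\le2C_0L^2,\qquad \E\exp\frac{(Y-\E Y)^2}{8C_0L^2}\le\sqrt2 .
\end{equation}

\section{Purity of general Young tableau states}\label{s5}

In this section $\lambda$ is nonempty, $d=d(\lambda)$ and $I=I_\lambda$. The letter $C$ denotes absolute constants, which may change from line to line. We prove two estimates. The first uses the number of particles and holes, and the second uses their distances from the Fermi level.

\subsection{Wave packets}

For an integer $n\ge1$ and $a\in\{1,n\}$, define
\begin{equation}
W(z)=z^a\Big(\frac1n\sum_{i=0}^{n-1}z^i\Big)^2=\sum_jt_jz^j,\qquad W_l(z)=W(ze^{-i\pi l/n}),\quad 0\le l<2n .
\end{equation}
The frequencies satisfy $a\le j\le a+2n-2<3n$, and we have $0\le t_j\le1/n$ and $\sum t_j=1$. On the unit circle, $|W|$ and $|W|^2$ are trigonometric polynomials of degree less than $2n$. Averaging them over $2n$ equally spaced points gives their means, so
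\begin{equation}\label{pk1}
\sum_l|W_l(z)|=2,\qquad \sum_l|W_l(z)|^2=2n\sum_jt_j^2\ge1 .
\end{equation}
Parseval's identity on $\mathbb Z_{2n}$ gives
\begin{equation}\label{pk2}
\Big\|\sum_ly_lW_l\Big\|_2^2\le\frac2n|y|^2,\qquad \Big\|\sum_ly_lW_l\Big\|_*^2\le6|y|^2 .
\end{equation}
Therefore the random polynomial
\begin{equation}\label{field}
f=\eta\sum_l\xi_lW_l,\qquad 0<\eta\le\tfrac14,
\end{equation}
is allowed in Proposition \ref{pnoise}, and $\|f\|_\infty\le4\eta$.

For $\eta=1/4$ and $|z|=1$, rotation invariance and the bound $0<\cos x\le1-x^2/3$ on $[-1,1]$ give
\begin{equation}\label{gain}
0<\E\, e^{f(z)-\overline{f(z)}}=\prod_l\E\cos\big(\tfrac12|W_l(z)|\,\mathrm{Im}\,\xi\big)\le e^{-\gamma},\qquad\gamma=\tfrac1{24}.
\end{equation}

\subsection{Noise at a single scale}

Let $h_j$ be the number of levels $m$ such that $m$ is empty and $m+j$ is filled in $\ket\lambda$. This is the number of hooks of length $j$. The number of $m$ with $m$ filled and $m+j$ empty is $h_j+j$, since there is one more such pair in each residue class modulo $j$. We claim that
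\begin{equation}\label{hooks}
h_j\le2d,\qquad \sum_{j<2d}j^2h_j\ge2^{-11}d^4 .
\end{equation}
The first bound holds because each pair starts at one of the $d$ holes or ends at one of the $d$ particles.

For the second, let $x_t$ be the filled fraction of the levels in $[td,(t+1)d)$. Then $\sum_{t\ge0}x_t=\sum_{t<0}(1-x_t)=1$, and
\begin{equation}
\sum_{j<2d}h_j\ge d^2\sum_{t\in\mathbb Z}(1-x_t)x_{t+1}.
\end{equation}
Separating even and odd $t$ shows that $\sum_{t\ge0}x_tx_{t+1}\le1/4$. So the terms with $t\ge0$ sum to at least $3/4-x_0$. Likewise those with $t\le-2$ sum to at least $3/4-(1-x_{-1})$. The remaining term is $(1-x_{-1})x_0$. One of these three nonnegative contributions is at least $1/4$, and hence $\sum_{j<2d}h_j\ge d^2/4$. The values $j\le d/16$ supply at most $d^2/8$ of this sum, and (\ref{hooks}) follows.

\begin{prop}\label{pA}
There is an absolute constant $c_1>0$ such that $\Pur(\lambda)\le e^{-c_1d}$.
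\end{prop}

\begin{proof}
Take $f$ as in (\ref{field}), with $n=2d$, $a=1$ and $\eta$ small. Put $\beta=f-\bar f$ and $g=e^\beta$, so that $|g|=1$ on the circle. Let $Q$ be the projector on the filled levels of $\ket\lambda$. By (\ref{bf}), $e^{X_f-X_f^\dagger}\ket\lambda$ is the free fermion state with projector $gQg^{-1}$. Its squared overlap with $\ket\lambda$ is $e^{-\|f\|_*^2}|\chi(f)|^2$.

Let $A$ be a finite set of levels that are empty in $\ket\lambda$. The squared overlap is at most the probability that they are all empty in the displaced state. By Wick's theorem this probability is $\det(1-(gQg^{-1})_A)\le\exp(-\mathrm{tr}(gQg^{-1})_A)$, where the subscript denotes restriction to $A$. Increasing $A$ gives the bound $\exp(-\|(1-Q)gQ\|_\HS^2)$, with the Hilbert--Schmidt norm. The filled levels give $\exp(-\|Qg(1-Q)\|_\HS^2)$ in the same way. Taking the geometric mean,
\begin{equation}\label{overlap}
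|\chi(f)|^2\le\exp\big(\|f\|_*^2-\tfrac12\|[Q,g]\|_\HS^2\big).
\end{equation}

We have $\|\beta\|_\infty\le8\eta$, so $\|[Q,\beta^m]\|_\HS\le m(8\eta)^{m-1}\|[Q,\beta]\|_\HS$. Summing the exponential series gives $\|[Q,g]\|_\HS\ge(2-e^{8\eta})\|[Q,\beta]\|_\HS$. Counting matrix elements gives
\begin{equation}
\tfrac12\|[Q,\beta]\|_\HS^2=\sum_j(j+2h_j)|f_j|^2=\|f\|_*^2+2\eta^2Y,\qquad Y:=\eta^{-2}\sum_jh_j|f_j|^2 .
\end{equation}
Write $(2-e^{8\eta})^2=1-\vartheta$, and take $\eta$ small enough that $2-e^{8\eta}\ge2^{-1/2}$. On the polydisc $|y|^2\le16d$, so $\|f\|_*^2\le96\eta^2d$ by (\ref{pk2}). Then (\ref{overlap}) becomes
\begin{equation}
|\chi(f)|^2\le\exp(96\vartheta\eta^2d-\eta^2Y).
\end{equation}

The variable $Y$ does not depend on $\eta$. Since $t_j=j/n^2$ for $j\le n$, (\ref{hooks}) gives $\E Y=2n\sum_jh_jt_j^2\ge2^{-13}d$. By (\ref{pk2}) and $h_j\le2d$, the function $\sqrt Y$ is a seminorm bounded by $\sqrt2|y|$. So $Y$ is $16\sqrt d$-Lipschitz on the polydisc. Proposition \ref{pnoise} and (\ref{conc}) now yield
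\begin{equation}
\Pur(\lambda)\le\exp\big[-\eta^2d\,(2^{-13}-96\vartheta-256C_0\eta^2)\big].
\end{equation}
Since $\vartheta\to0$ as $\eta\to0$, a small absolute value of $\eta$ proves the claim.
\end{proof}

\subsection{Noise at many scales}

For $p\in I$, let $s(p)$ be the largest integer $s\ge0$ with $3^sd\le2|p|$, and let $s(p)=0$ if there is none. In both cases $2|p|<3^{s(p)+1}d$. Define
\begin{equation}
\sigma=\sum_{p\in I}s(p).
\end{equation}
The idea is that each scale of noise well below $|p|$ dephases the fermion $p$ by the factor (\ref{gain}). To use this for all the fermions together, we write $\chi(f)$ as a determinant. Set
\begin{equation}
(u_p,v_p)=(e^{\bar f}z^p,\ e^{-\bar f}z^p)\ \ \text{for }p\ge0,\qquad
(u_p,v_p)=(e^{f}z^p,\ e^{-f}z^p)\ \ \text{for }p<0 .
\end{equation}
By (\ref{bf}), with all indices in $I$,
\begin{equation}
e^{-X_f^\dagger}\ket\lambda=\pm\prod_{q\ge0}\psi^\dagger(v_q)\prod_{p<0}\psi(u_p)\ket0,\qquad
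e^{X_f^\dagger}\ket\lambda=\pm\prod_{p\ge0}\psi^\dagger(u_p)\prod_{q<0}\psi(v_q)\ket0 .
\end{equation}
Their inner product is $\chi(f)$. Wick's theorem gives $\chi(f)=\pm\det M$, where $M$ is the $2d\times2d$ matrix
\begin{equation}\label{M}
M_{pq}=\begin{cases}\ \ \langle u_p,\Pi_+v_q\rangle,&p,q\ge0,\\ -\langle u_p,\Pi_-v_q\rangle,&\text{otherwise.}\end{cases}
\end{equation}

Let $\Pi_p$ be whichever of $\Pi_\pm$ contains the level $p$. Let $\hat g(j)$ be the Fourier coefficients of $g=e^{f-\bar f}$. The product $\langle u_p,v_q\rangle$ equals $\hat g(p-q)$ for two particles, $\overline{\hat g(q-p)}$ for two holes, and zero for a particle and a hole. In the last case $-\Pi_-$ can be replaced by $\Pi_+$ in (\ref{M}). Hence in all cases
\begin{equation}\label{Mabs}
|M_{pq}|=|\langle\Pi_pu_p,v_q\rangle|,\qquad |M_{qp}|=|\langle\Pi_pv_p,u_q\rangle| .
\end{equation}
The vectors $\Pi_pu_p$ and $\Pi_pv_p$ contain only levels between $0$ and $p$. So these entries depend only on the $f_j$ with $j\le|p|+|q|$.

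\begin{prop}\label{pB}
There are absolute constants $c_2,C_2>0$ such that $\Pur(\lambda)\le e^{C_2d-c_2\sigma}$.
\end{prop}

\begin{proof}
\emph{Choice of the noise.} Let $K=10^4$, and let $\kappa$ be an integer in $[K,2K)$. For $b=1,2,4,\dots$, the \emph{band} $b$ is the set of $b$ scales $s$ with $\kappa b\le s<(\kappa+1)b$. We call $p\in I$ \emph{low} if $s(p)<\kappa$, and of \emph{type} $b$ if $\kappa b\le s(p)<2\kappa b$. A level of type $b$ is \emph{near} if $s(p)<(\kappa+2)b$, and \emph{far} otherwise.

A given $p$ is near for at most four values of $\kappa$. Indeed, $s(p)/b\in[K,2K+1)$ allows at most two values of $b$, and each allows at most two values of $\kappa$. By averaging, we can fix $\kappa$ so that
\begin{equation}\label{near}
\sum_{p\ \rm near}s(p)\le4\sigma/K .
\end{equation}

For each scale $s$ in each band, up to the largest type that occurs, take an independent copy of (\ref{field}) with $\eta=1/4$ and $a=n=3^sd$. Let $f$ be their sum. Different scales use the disjoint frequency ranges $[3^sd,3^{s+1}d)$, so Proposition \ref{pnoise} applies. Let $f^{(b)}$ be the part of $f$ from the bands up to $b$, and let $g_b=\exp(f^{(b)}-\overline{f^{(b)}})$. Then
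\begin{equation}
\|f^{(b)}\|_\infty\le2b,\qquad \deg f^{(b)}<J_b:=3^{(\kappa+1)b}d .
\end{equation}

\emph{Bounds on the entries.} Put
\begin{equation}
R_p=\sum_{q\in I,\ |q|\le|p|}\big(|M_{pq}|^2+|M_{qp}|^2\big).
\end{equation}
This involves only frequencies $j\le2|p|<3^{s(p)+1}d$. If $p$ is low we may set $f=0$, and $R_p=2$. If $p$ has type $b$ we may replace $f$ by $f^{(b)}$. Bessel's inequality, used for particles and holes separately, then gives $\sum_q|\langle w,v_q\rangle|^2\le2e^{4b}\|w\|^2$ for every vector $w$. The same holds for the $u_q$. Since $\|u_p\|^2$ and $\|v_p\|^2$ are at most $e^{4b}$, (\ref{Mabs}) gives
\begin{equation}\label{Rnear}
R_p\le4e^{8b}.
\end{equation}

If $p$ is far, then $2|p|\ge3^bJ_b$. The maximum principle for $z^{-J_b}f^{(b)}$ outside the unit disc gives $|f^{(b)}|\le6b$ on the circle $|z|=e^{1/J_b}$. By Parseval's identity on this circle, the Taylor coefficients of $e^{\pm f^{(b)}}$ of order at least $|p|$ have squared moduli summing to at most $e^{12b-3^b}$. This bounds $\|(1-\Pi_p)u_p\|^2$ and $\|(1-\Pi_p)v_p\|^2$. Removing $\Pi_p$ from (\ref{Mabs}), and using Bessel's inequality for the error, we find
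\begin{equation}\label{Rfar}
R_p\le2\sum_{q\in I}\big(|\hat g_b(p-q)|^2+|\hat g_b(q-p)|^2\big)+8e^{16b-3^b}.
\end{equation}

\emph{Rescaling.} Let $w_p=1$ for low $p$. For $p$ of type $b$, let $w_p=e^{-5b}$ if it is near and $w_p=e^{\gamma b/2}$ if it is far. Define $\widetilde M_{pq}=w_pw_qM_{pq}$. Suppose $|q|\le|p|$. If $p$ is low then so is $q$, and if $p$ has type $b$ then $w_q\le e^{\gamma b/2}$. Hence (\ref{Rnear}) and (\ref{Rfar}) imply
\begin{equation}\label{HSM}
\|\widetilde M\|_\HS^2\le Cd+2\sum_bY_b^2,\qquad Y_b:=e^{\gamma b}\Big(\sum_{j\in\mathbb Z}\tau_{b,j}|\hat g_b(j)|^2\Big)^{1/2} .
\end{equation}
Here $\tau_{b,j}$ counts the ways of writing $j=\pm(p-q)$, with $p$ far of type $b$ and $q\in I$. If $m_b$ is the number of such $p$, then $\tau_{b,j}\le2m_b$ and $\sum_j\tau_{b,j}=4dm_b$. Also $\sum_bm_b\le2d$.

\emph{Averaging one band.} The variable $Y_b$ depends only on the bands up to $b$. Fix the lower bands, and let $\E_b$ be the average over the band $b$. The lower bands contribute to $g_b$ a factor of modulus one. So (\ref{gain}) gives $|\E_bg_b(z)|\le e^{-\gamma b}$ on the circle, and hence $\sum_j|\E_b\hat g_b(j)|^2\le e^{-2\gamma b}$.

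Put $n_b=3^{\kappa b}d$. By (\ref{pk2}) and $|e^{ix}-e^{ix'}|\le|x-x'|$, the map from the variables of the band $b$ to $g_b\in L^2$ is $n_b^{-1/2}$-Lipschitz. By (\ref{conc2}), each complex number $\hat g_b(j)$ has variance at most $4C_0/n_b$. It follows that
\begin{equation}
\E_bY_b^2\le2m_b+16C_0\,m_b\,e^{2\gamma b}3^{-\kappa b}\le Cm_b .
\end{equation}
The squared Lipschitz constant of $Y_b$ is at most $2m_be^{2\gamma b}/n_b\le1$. Let $\epsilon=1/(32C_0)$. Using $Y_b^2\le2(\E_bY_b)^2+2(Y_b-\E_bY_b)^2$ and (\ref{conc2}), we get
\begin{equation}\label{band}
\E_b\,e^{2\epsilon Y_b^2}\le e^{Cm_b},
\end{equation}
for all values of the lower bands. The factor $\sqrt2$ has been absorbed when $m_b\ge1$, and $Y_b=0$ when $m_b=0$.

\emph{The determinant.} Apply (\ref{band}) to the bands in turn, starting from the highest. With (\ref{HSM}) this gives $\E\exp(\epsilon\|\widetilde M\|_\HS^2)\le e^{Cd}$. Hadamard's inequality and $x\le e^{\epsilon x}/\epsilon$ give $|\det\widetilde M|^2\le\epsilon^{-2d}\exp(\epsilon\|\widetilde M\|_\HS^2)$. Therefore
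\begin{equation}
\Pur(\lambda)\le\E|\det M|^2\le e^{Cd}\prod_{p\in I}w_p^{-4}.
\end{equation}
A level of type $b$ has $s(p)/(4K)\le b\le s(p)/K$. The low levels contribute at most $4Kd$ to $\sigma$. By (\ref{near}), the far levels contribute at least $\sigma/2-4Kd$. Thus
\begin{equation}
\log\prod_pw_p^4=2\gamma\sum_{p\ \rm far}b-20\sum_{p\ \rm near}b\ \ge\ \frac\sigma K\Big(\frac1{96}-\frac{80}K\Big)-2\gamma d .
\end{equation}
The coefficient of $\sigma$ is positive for $K=10^4$.
\end{proof}

\subsection{The number of coherent states}

It remains to compare $d$ and $\sigma$ with $D(\lambda)$. Keep $d=d(\lambda)$, and let $Z(\mu)=\prod_{p\in I_\mu}(1+|p|/d)$. If $\mu\subseteq\lambda$, then $d(\mu)\le d$, and the $i$-th particle and hole of $\mu$ have no larger $|p|$ than those of $\lambda$. So $Z(\mu)\le Z(\lambda)$. A diagram $\mu$ is determined by the finite set $I_\mu\subset\mathbb Z$, and hence
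\begin{equation}
D(\lambda)\le\sum_\mu\frac{Z(\lambda)^2}{Z(\mu)^2}\le Z(\lambda)^2\prod_{p\in\mathbb Z}\Big(1+\frac1{(1+|p|/d)^2}\Big)\le Z(\lambda)^2e^{2d+1}.
\end{equation}
Since $1+|p|/d\le3^{s(p)+1}$, we obtain
\begin{equation}\label{count}
\log D(\lambda)\le3\sigma+8d .
\end{equation}

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that, for every Young tableau state $\ket\lambda$ and every $0<F<1$,
\begin{equation}
D(\lambda)^{-1}\le\Pur(\lambda)\le D(\lambda)^{-c},\qquad F^4D(\lambda)^c\le r_F(\lambda)\le D(\lambda).
\end{equation}
\end{thm}

\begin{proof}
The empty diagram is trivial. Otherwise let $S_2=-\log\Pur(\lambda)$. Proposition \ref{pA} gives $d\le S_2/c_1$. Proposition \ref{pB} then gives $c_2\sigma\le S_2+C_2d\le(1+C_2/c_1)S_2$. By (\ref{count}), $S_2\ge c\log D(\lambda)$ for an absolute $c>0$. By (\ref{split}), $\rho_\lambda$ has rank at most $D(\lambda)$, so $\Pur(\lambda)\ge1/D(\lambda)$. The bounds on $r_F$ follow from (\ref{schmidt}) and Proposition \ref{pupper}.
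\end{proof}

\section{Discussion}\label{s6}

We have found that three quantities agree up to constant factors, for all tableaux with large $D(\lambda)$. They are the logarithm of the number of coherent states needed at fixed fidelity, the second R\'enyi entropy produced at a beam splitter, and $\log D(\lambda)$. The von Neumann entropy of $\rho_\lambda$ lies between the last two, so it has the same order.

This measures the cost of changing topology by superposition. Take a fixed nonempty diagram and multiply all its edge lengths by $L$. The dual geometry has a fixed number of rings, and its energy $E$ is proportional to $L^2$. We have $\binom{2d}d\le D(\lambda)\le2^{\lambda_1+\lambda'_1}$, and therefore $r_F(\lambda)=e^{\Theta(\sqrt E)}$. A superposition of polynomially many topologically trivial geometries has fidelity exponentially small in $\sqrt E$ with this state, whatever its coefficients are. The theorem also covers rings of very different widths. For one ring of $k$ fermions, separated from the central droplet by $n\ge k$ empty levels, $\log r_F$ is of order $k\log(1+n/k)$ at large $n$, uniformly in $k$.

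Our results concern the coherent states of multi traces around the vacuum. The giant graviton coherent states of \cite{LinZhu} are not among the allowed terms. We also took the rank of the gauge group to infinity before taking the tableau large. At finite rank the traces are no longer independent oscillators, and the argument of Section \ref{s4} would have to be changed.

The constant $c$ from our proof is very small, and we have not tried to optimize it. Proposition \ref{prect} gives explicit constants for rectangles. The best exponent at fixed fidelity, and the exact number of terms at high fidelity for general shapes, remain open.

\end{document}
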